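\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
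\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title{Hyperspherical equivariant slices and weights of a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Finkelberg--Ukraintsev classification of hyperspherical equivariant
slices. It rests on one count of torus weights, and does not use the classification of nilpotent orbits.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hyperspherical varieties}
Let a connected complex reductive group $K$ act in a Hamiltonian way on an irreducible smooth
symplectic variety $X$. One calls $X$ {\em coisotropic} if the field $\BC(X)^K$ is Poisson
commutative. This happens exactly when the general $K$-orbits are
coisotropic~\cite[Chapter~2, Proposition~5]{V}. It is the main requirement in the definition of
{\em hyperspherical} varieties~\cite[\S3.5.1]{BSV}.

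\subsection{Equivariant slices}
\label{slices}
Fix a connected reductive group $G$, a nilpotent $e$ in its Lie algebra $\fg\cong\fg^*$, and an
$\fsl_2$-triple $(e,h,f)$. Put $S_e=e+\fz_\fg(f)$, and let $Q$ be the reductive group
$Z_G(e,h,f)^\circ$. The {\em equivariant slice}
\[X_e=G\times S_e\subset G\times\fg\cong T^*G\]
is a symplectic subvariety~\cite[Lemma~2]{Lo}. It is stable under the Hamiltonian action of
$G\times Q$ on $T^*G$ given by $(g',q).(g,p)=(g'gq^{-1},\Ad_qp)$. Up to isomorphism, these data depend
only on the orbit of $e$.

Following~\cite{FU}, we call $X_e$ hyperspherical if it is coisotropic for $G\times Q$. The other
conditions of~\cite{BSV} hold for every $X_e$, apart from connectedness of the general stabilizer,
which is waived in~\cite[\S2.1]{FU}. We return to it in Remark~\ref{connected}.

\subsection{Classification}
M.~Finkelberg and I.~Ukraintsev~\cite{FU} found all the hyperspherical $X_e$. For simple $\fg$ they
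come from the zero, regular and hook nilpotents, and from one further orbit in each of $\fsp_6$ and
$\fg_2$ (Theorem~\ref{list}). Their proof examines the general stabilizer separately for the hooks
and for the two further orbits. It excludes the other classical orbits by three inductions on
partitions, and the other exceptional orbits by going through the tables of centralizers.

Related classifications are due to W.~T.~Gan and B.~Wang~\cite{GW}, and to G.~Tang, C.~Wan and
L.~Zhang~\cite{TWZ}. They concern actions of $G$ alone, and rely on the classification of affine
spherical varieties. It is observed in~\cite{TWZ}, as an outcome of the classification, that the
orbits arising there in the exceptional types are regular in Levi subalgebras.

\subsection{Weights}
Let $\fg$ be simple and $e\neq0$. Let $\fl\subset\fg$ be the centralizer of a maximal torus of $Q$,
and let $\fl\oplus\fn$ be a parabolic subalgebra with nilradical $\fn$. For an $\fsl_2$-module $M$,
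write $N(M)$ for the number of its {\em nontrivial} irreducible summands, counted with multiplicity.
We show that $X_e$ is coisotropic if and only if
\[\bigl(\dim\fz_\fl(e)-\rk\fl\bigr)+2\bigl(N(\fn)-\rk Q\bigr)=0.\]
The point is that both terms are nonnegative, the second one because $\fg$ is simple. So the
condition is that $e$ is regular in $\fl$ and $N(\fn)=\rk Q$. This is proved in~\S\ref{sec:criterion}
with no case distinctions.

In~\S\ref{sec:list} we solve the equation $N(\fn)=\rk Q$. For the classical algebras the
Clebsch--Gordan rule suffices. The condition passes to Dynkin subdiagrams, and this reduces the
exceptional algebras to the classical ones and a few explicit roots.

\subsection{Acknowledgments}
Lemma~\ref{dimension} is a special case of I.~Losev's criterion~\cite[Proposition~1]{Lo1}. Its use
here, the reduction to simple factors, and the identifications in Remark~\ref{small}
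follow~\cite{FU}, where the use of triality is credited to R.~Travkin. Lemma~\ref{faithful}(2) is a
uniform version of the stabilizer computations in~\cite{FU}. The subalgebra $\fl$ is the one from
Bala--Carter theory, and the weight decomposition of $\fg$ under its center is studied
in~\cite{BG,Ko}. Linear independence of weights, which appears in Proposition~\ref{criterion}, is the
familiar test for a representation of a torus to be multiplicity free.

\section{Coisotropic equivariant slices}
\label{sec:criterion}

\subsection{Generalities}

\begin{lemma}
\label{dimension}
Suppose that a general point of a Hamiltonian $K$-variety $X$ has finite stabilizer. Then $X$ is
coisotropic if and only if $\dim X=\dim K+\rk K$.
\end{lemma}

\begin{proof}
Let $\Phi\colon X\to\fk^*$ be the moment map and let $x\in X$ be general. Since
$\ker d_x\Phi=(\fk.x)^\perp$, the rank of $d_x\Phi$ is $\dim\fk.x=\dim K$. Hence $\Phi$ is dominant,
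and the stabilizer $\fk_{\Phi(x)}$ has dimension $\rk K$. By equivariance of $\Phi$,
\[\fk.x\cap(\fk.x)^\perp=\fk_{\Phi(x)}.x,\]
and this space has dimension $\rk K$ too. The orbit of $x$ is coisotropic when this space is all of
$(\fk.x)^\perp$, that is, when $\rk K=\dim X-\dim K$.
\end{proof}

\begin{lemma}
\label{factors}
\textup{(1)} The slice $X_0=T^*G$ is coisotropic.

\textup{(2)} Let $\fg_i$ be the simple ideals of $\fg$, and write $e=\sum e_i$ with $e_i\in\fg_i$.
Coisotropy of $X_e$ depends only on $(\fg,e)$, and it holds if and only if it holds for every
$(\fg_i,e_i)$.
\end{lemma}

\begin{proof}
(1) An invariant rational function is a pullback under $(g,p)\mapsto p$. Up to sign this is the moment
map of $Q=G$, so such a pullback Poisson commutes with all $Q$-invariant functions.

(2) An isogeny induces an \'etale map of slices that respects the symplectic forms and the tangent
spaces to orbits. So we may take $G$ to be a product of a torus and almost simple groups. Then $X_e$
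and its orbits split into products, and the torus factor is coisotropic by~(1).
\end{proof}

A nilpotent in $\fsl_n$, $\fso_n$ or $\fsp_n$ is a {\em hook} if its Jordan type is $(m,1^{n-m})$ for
some $m$.

\begin{thm}[Finkelberg--Ukraintsev]
\label{list}
The $G\times Q$-variety $X_e$ is hyperspherical if and only if each pair $(\fg_i,e_i)$ is isomorphic to
one of the following:

\textup{(1)} any simple Lie algebra with the zero or a regular nilpotent;

\textup{(2)} a classical simple Lie algebra with a hook nilpotent;

\textup{(3)} $\fsp_6$ with a nilpotent of Jordan type $(3,3)$;

\textup{(4)} $\fg_2$ with a short root vector.
\end{thm}

By Lemma~\ref{factors} we may, and from now on do, assume that $\fg$ is simple.

\subsection{The general stabilizer}
Let $e\neq0$. View $\fg$ as an $\fsl_2$-module via $(e,h,f)$. Its invariants form the Lie algebra
$\fq$ of $Q$. Let $\fm$ be the sum of its nontrivial irreducible submodules, and put
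$\fu=\fm\cap\fz_\fg(f)$. We get $Q$-stable decompositions
\[\fg=\fq\oplus\fm,\qquad\fz_\fg(f)=\fq\oplus\fu.\]
Choose a maximal torus $T\subset Q$, with Lie algebra $\ft$.

\begin{lemma}
\label{faithful}
\textup{(1)} An element of $Q$ acting trivially on $\fu$ lies in the finite group $Z(G)$. In
particular, the weights of $T$ in $\fu$ span $\ft^*$.

\textup{(2)} The stabilizer in $G\times Q$ of a general point of $X_e$ is isomorphic to a subgroup of
$Z(G)$.
\end{lemma}

\begin{proof}
(1) Such an element commutes with $\ad e$, so it acts trivially on $\fm=\sum_{k\geq0}(\ad e)^k\fu$, and
on the subalgebra generated by $\fm$. This subalgebra is normalized by $\fq$ and by $\fm$, and it
contains $e$. So it is a nonzero ideal, and equals $\fg$.

(2) The stabilizer of $(g,p)$ projects isomorphically onto the stabilizer $Q_p$. A general $p\in S_e$
is $Q$-conjugate to $e+x+y$, where $x\in\ft$ is regular in $\fq$, and $y\in\fu$ has a nonzero component
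in each weight space of $T$. An element of $Q$ fixing this point fixes $x$, so it lies in $T$. It also
fixes $y$, so it acts trivially on each weight space of $\fu$. Now apply~(1).
\end{proof}

\begin{remark}
\label{connected}
For adjoint $G$ the general stabilizer is therefore trivial if $e\neq0$. It is a torus if $e=0$. Thus
for adjoint groups the connectedness condition mentioned in~\S\ref{slices} holds as well.
\end{remark}

\subsection{The criterion}

\begin{prop}
\label{criterion}
Let $\fg$ be simple and $e\neq0$.

\textup{(1)} If $X_e$ is coisotropic, then $e$ is regular in a Levi subalgebra.

\textup{(2)} Let $e$ be regular in a Levi subalgebra $\fl$, with the triple chosen in $\fl$. Let
$\fl\oplus\fn$ be a parabolic subalgebra with nilradical $\fn$, and let $r$ be the dimension of the
center $\fz(\fl)$. The following are equivalent:
\begin{itemize}
\item[(a)] $X_e$ is coisotropic;
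\item[(b)] $N(\fn)=r$;
\item[(c)] the weights of $\fz(\fl)$ in $\fu\cap\fn$, listed with multiplicity, are linearly
independent.
\end{itemize}
\end{prop}

\begin{proof}
For any $e\neq0$, consider the Levi subalgebra $\fl=\fz_\fg(\ft)$, which contains the triple, and put
$r=\dim\ft$. Let $\fl\oplus\fn$ be a parabolic subalgebra. Then $\fg\cong\fn^*\oplus\fl\oplus\fn$ as a
module over $\ft\oplus\fsl_2$, and $\fq\cap\fl=\ft$. Since $\fsl_2$-modules are self-dual, the weights
of $\ft$ in $\fu$ are
\[0\ \text{ (with multiplicity $\dim\fz_\fl(e)-r$)},\qquad\pm\nu_1,\ldots,\pm\nu_{N(\fn)},\]
where the $\nu_i$ are the weights in $\fu\cap\fn$. Therefore
\begin{align*}
\dim X_e-\dim(G\times Q)-\rk(G\times Q)&=\dim\fu-\rk\fg-r\\
&=\bigl(\dim\fz_\fl(e)-\rk\fl\bigr)+2\bigl(N(\fn)-r\bigr).
\end{align*}
By Lemmas~\ref{dimension} and~\ref{faithful}(2), $X_e$ is coisotropic if and only if this number is
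zero. The first term is nonnegative, and vanishes exactly when $e$ is regular in $\fl$. By
Lemma~\ref{faithful}(1) the $\nu_i$ span $\ft^*$. So the second term is nonnegative, and vanishes
exactly when the $\nu_i$ are linearly independent. This proves~(1).

In the situation of~(2), the centralizer of the principal triple in $\fl$ is the center:
$\fq\cap\fl=\fz(\fl)$. As $\fl$ is the centralizer of $\fz(\fl)$ in $\fg$, the toral subalgebra
$\fz(\fl)$ is its own centralizer in $\fq$. So we may take $\ft=\fz(\fl)$, and the computation above
applies to the given $\fl$.
\end{proof}

\section{Nilpotents satisfying the criterion}
\label{sec:list}

Let $V_a$ be the irreducible $\fsl_2$-module of dimension $a$. The Clebsch--Gordan rule gives, for
$a\geq b$,
\[N(V_a\otimes V_b)=b-\delta_{ab},\qquad N(\Sym^2V_a)=\Bigl\lfloor\frac a2\Bigr\rfloor,\qquad
N(\Lambda^2V_a)=\Bigl\lfloor\frac{a-1}2\Bigr\rfloor.\]
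In particular, if $a\geq2$ then $N(V_a\otimes V_b)\geq1$, with equality exactly when $b=1$ or $a=b=2$.
By Lemma~\ref{factors}(1) and Proposition~\ref{criterion}, in the next two proofs we may assume that
$e\neq0$ is regular in a Levi subalgebra $\fl$, and we have to decide whether $N(\fn)=r$.

\subsection{Nilpotents in $\fsl_n$}

\begin{prop}
\label{sl}
For $\fg=\fsl_n$, the slice $X_e$ is coisotropic if and only if $e$ is a hook or has Jordan type
$(2,2)$.
\end{prop}

\begin{proof}
Let $a_0\geq\dots\geq a_r$ be the block sizes of $\fl$. They form the Jordan type of $e$, so
$a_0\geq2$. We have $\fn\cong\bigoplus_{i<j}V_{a_i}\otimes V_{a_j}$. For a hook, the $r$ terms with
$i=0$ contribute $1$ each to $N(\fn)$, and the others contribute $0$. Otherwise $a_1\geq2$, and the
$2r-1$ terms with $i\leq1$ contribute at least $1$ each. Then $N(\fn)=r$ means that $r=1$ and
$a_0=a_1=2$.
\end{proof}

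\subsection{Nilpotents in $\fsp_n$ and $\fso_n$}

\begin{prop}
\label{osp}
For simple $\fg=\fsp_n$ or $\fso_n$, the slice $X_e$ is coisotropic if and only if $e$ is a hook or has
one of the Jordan types
\begin{align*}
&(2,2),\ (3,3)&&\text{in the symplectic case,}\\
&(2^2,1),\ (2^2,1^2),\ (3,3),\ (2^4),\ (4,4)&&\text{in the orthogonal case.}
\end{align*}
\end{prop}

\begin{proof}
We have $\fl=\fgl_{a_1}\oplus\dots\oplus\fgl_{a_r}\oplus\fg(U)$, where $a_1\geq\dots\geq a_r$, the
subspace $U\subset\BC^n$ is nondegenerate, and $\fg(U)$ is $\fsp(U)$ or $\fso(U)$. In the orthogonal
case $\dim U\neq2$, since we count $\fso_2$ as $\fgl_1$. As an $\fsl_2$-module, $U$ is zero or
irreducible, except that $U=V_{2k-1}\oplus V_1$ for $\fg(U)=\fso_{2k}$, $k\geq2$. Put $E=\Sym^2$ in the
symplectic case and $E=\Lambda^2$ in the orthogonal case. Then
$\BC^n\cong U\oplus\bigoplus_iV_{a_i}^{\oplus2}$, and
\[\fn\cong\bigoplus_i\bigl((V_{a_i}\otimes U)\oplus EV_{a_i}\bigr)\oplus
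\bigoplus_{i<j}(V_{a_i}\otimes V_{a_j})^{\oplus2}.\]
The cases where all $a_i=1$ give precisely the nonzero hooks. For them $N(U)=1$ and $N(\fn)=r$.

Now let $a_1\geq2$, and put $c=N(V_{a_1}\otimes U)+N(EV_{a_1})$. Then $N(\fn)\geq c+2(r-1)$, with
equality if $r=1$. So $N(\fn)=r$ requires $(r,c)=(2,0)$ or $(1,1)$.

If $(r,c)=(2,0)$, then $U=0$, $E=\Lambda^2$ and $a_1=2$. This gives the orthogonal types $(2^2,1^2)$
and $(2^4)$, and both have $N(\fn)=2$.

If $r=1$ and $U=0$, then $c=1$ means $a_1\in\{2,3\}$ in the symplectic case, and $a_1\in\{3,4\}$ in the
orthogonal case. The Jordan type is $(a_1,a_1)$.

If $r=1$ and $U\neq0$, then $c=1$ means $E=\Lambda^2$, $a_1=2$ and $N(V_2\otimes U)=1$. The last
condition holds only for $U=V_1$, since any other orthogonal $U$ contains some $V_m$ with $m\geq3$.
This gives the type $(2^2,1)$.
\end{proof}

\begin{remark}
\label{small}
This proves Theorem~\ref{list} for classical $\fg$. Indeed, the non-hook types in
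$\fso_5\cong\fsp_4$ and $\fso_6\cong\fsl_4$ are accounted for by the lists for $\fsp_4$ and $\fsl_4$.
Since $\Lambda^2(V_2\oplus V_2)=V_3\oplus V_1^{\oplus3}$, the type $(2,2)$ in $\fsl_4$ or $\fsp_4$ is a
hook in $\fso_6$ or $\fso_5$. Finally, the types $(2^4)$ and $(4,4)$ in $\fso_8$ are regular in
$\fgl_2\oplus\fgl_2$ and $\fgl_4$. Diagram automorphisms carry these Levi subalgebras to
$\fgl_1^{\oplus2}\oplus\fso_4$ and $\fgl_1\oplus\fso_6$, whose regular nilpotents are hooks.
\end{remark}

\subsection{Subdiagrams}
\label{subdiagrams}
Let $\Delta$ be the set of simple roots of $\fg$. For $I\subset\Delta$, call the roots in $I$
{\em black} and the other simple roots {\em white}. The sum of root vectors
$e_I=\sum_{\alpha\in I}e_\alpha$ is regular in the standard Levi subalgebra $\fl_I$. By
Proposition~\ref{criterion}(1), any $e$ with coisotropic $X_e$ is conjugate to some $e_I$.

The {\em white part} of a positive root is obtained by deleting the black terms from its expansion in
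simple roots. For $\nu\neq0$, let $R_\nu$ be the set of positive roots with white part $\nu$. Call $\nu$
{\em active} if $R_\nu$ contains roots of two different heights.

\begin{defn}
A subset $I\subset\Delta$ is {\em admissible} if

(A) in each $R_\nu$, at most one height is taken by more than one root;

(B) the active $\nu$ are linearly independent.
\end{defn}

\begin{lemma}
\label{admissible}
\textup{(1)} $X_{e_I}$ is coisotropic if and only if $I$ is admissible.

\textup{(2)} If $I$ is admissible and $\Delta'\subset\Delta$ is a connected subdiagram, then
$I\cap\Delta'$ is admissible in $\Delta'$.
\end{lemma}

\begin{proof}
(1) Both statements hold for $I=\varnothing$, so let $I\neq\varnothing$. The white simple roots
restrict to a basis of $\fz(\fl_I)^*$, and the weight spaces of $\fz(\fl_I)$ in $\fn$ are the
$\fsl_2$-modules $\fn_\nu=\bigoplus_{\beta\in R_\nu}\fg_\beta$. The weight $\nu$ has multiplicity
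$N(\fn_\nu)$ in $\fu\cap\fn$.

Take $h$ in the Cartan subalgebra. Then $\alpha(h)=2$ for black $\alpha$, so $\beta(h)-2\hgt\beta$ is
constant on $R_\nu$. Hence $\nu$ is active exactly when $h$ is not scalar on $\fn_\nu$, that is, when
$N(\fn_\nu)\geq1$. Also, all eigenvalues of $h$ on $\fn_\nu$ have the same parity. So if
$N(\fn_\nu)\geq2$, then both of $\pm1$ or both of $\pm2$ are multiple eigenvalues. If
$N(\fn_\nu)\leq1$, only $0$ can be a multiple eigenvalue. Thus (A) says that all $N(\fn_\nu)\leq1$, and
(A), (B) together are condition~(c) of Proposition~\ref{criterion}.

(2) Passing to $\Delta'$ only removes roots from the sets $R_\nu$.
\end{proof}

The subset $I=\Delta$ is admissible, so regular nilpotents give coisotropic slices in all types.

We number the simple roots as in~\cite{B}, and identify them with their numbers. Consider the
diagrams $B_3$, $C_3$ and $D_m$ with $m\geq5$. By the proof of Proposition~\ref{osp}, a nonempty
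admissible subset either has all $a_i=1$ or gives the type $(3,3)$ in $\fsp_6$. So these subsets are
\begin{equation}
\label{tails}
\begin{aligned}
B_3&:\ \{3\},\ \{2,3\},\ \{1,2,3\};\\
C_3&:\ \{3\},\ \{2,3\},\ \{1,2,3\},\ \{1,2\};\\
D_m&:\ \{k,k+1,\ldots,m\},\quad k\leq m-1.
\end{aligned}
\end{equation}

\subsection{Nilpotents in exceptional Lie algebras}

\begin{prop}
\label{exceptional}
For exceptional $\fg$, the only admissible $I\neq\varnothing,\Delta$ consists of the short simple root
of $\fg_2$.
\end{prop}

\begin{proof}
Let $I\neq\varnothing,\Delta$ be admissible.

{\em Type $E_n$, $n=6,7,8$.} The diagram is the chain $1,3,4,5,\ldots,n$ with $2$ attached to $4$. It
is covered by the subdiagram $\{1,\ldots,5\}$ of type $D_5$, with fork $\{2,5\}$, and the subdiagram
$\{2,\ldots,n\}$ of type $D_{n-1}$, with fork $\{2,3\}$. By Lemma~\ref{admissible}(2)
and~\eqref{tails}, each of them is entirely white or has both fork nodes black. As $I\neq\varnothing$,
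the node $2$ is black, and then so are $3$ and $5$. Applying~\eqref{tails} to $D_5$ once more, we see
that $4$ is black. Recall that the sum of the simple roots of a connected subdiagram is a root. There
are three cases.
\begin{itemize}
\item The node $1$ is black. Then $\beta=\alpha_4+\dots+\alpha_n$ has nonzero white part. The roots
$\beta+\alpha_2,\ \beta+\alpha_3$ and $\beta+\alpha_2+\alpha_3,\ \beta+\alpha_1+\alpha_3$ violate~(A).
\item The node $1$ is white and $6$ is black. Put $\beta=\alpha_1+\alpha_3+\alpha_4$. The roots
$\beta+\alpha_2,\ \beta+\alpha_5$ and $\beta+\alpha_2+\alpha_5,\ \beta+\alpha_5+\alpha_6$ violate~(A).
\item The nodes $1$ and $6$ are white. The roots $\alpha_1$, $\alpha_6$ and
$\alpha_1+\alpha_3+\alpha_4+\alpha_5+\alpha_6$ remain roots after adding $\alpha_3$, $\alpha_5$ and
$\alpha_2$ respectively. So $\alpha_1,\ \alpha_6,\ \alpha_1+\alpha_6$ are active, which violates~(B).
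\end{itemize}

{\em Type $F_4$.} Apply~\eqref{tails} to the subdiagrams $(1,2,3)$ of type $B_3$ and $(4,3,2)$ of type
$C_3$. If $3$ were white, then $1$, $2$, and hence $4$, would be white. So $3$ is black. If $2$ is
white, then $1$ is white and $4$ is black. This leaves the four subsets in Table~\ref{tab}, and none
of them is admissible.

{\em Type $G_2$.} The subset $\{2\}$ is excluded in Table~\ref{tab}. For $I=\{1\}$, the short root,
the nonempty sets $R_\nu$ are $R_{\alpha_2}=\{\alpha_2+k\alpha_1: 0\leq k\leq3\}$ and
$R_{2\alpha_2}=\{3\alpha_1+2\alpha_2\}$. No height is repeated, and only $\alpha_2$ is active. So $I$
is admissible.
\end{proof}

\begin{table}[ht]
\centering
\small
\begin{tabular}{c|c|l|l}
 & $I$ & pairs of roots & conclusion\\
\hline
$F_4$ & $\{3,4\}$ & $0100,0110;\ \ 1100,1110;\ \ 1220,1221$ & $0100,1100,1200$ active\\
$F_4$ & $\{2,3\}$ & $1000,1100;\ \ 0001,0011;\ \ 1111,1121$ & $1000,0001,1001$ active\\
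$F_4$ & $\{1,2,3\}$ & $0001,0011;\ \ 0122,1122$ & $0001,0002$ active\\
$F_4$ & $\{2,3,4\}$ & $1120,1111;\ \ 1220,1121$ & heights $4,5$ repeated\\
$G_2$ & $\{2\}$ & $10,11;\ \ 31,32$ & $10,30$ active
\end{tabular}
\medskip
\caption{Violations of (A) (fourth row) and of (B) (other rows). A string of digits lists the
coefficients of the simple roots.}
\label{tab}
\end{table}

Together with Lemma~\ref{admissible}(1) and Remark~\ref{small}, this completes the proof of
Theorem~\ref{list}.

\end{document}
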